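# Nuclear and Schwartz free locally convex spaces over arbitrary Tychonoff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman and Uspenskij determined when the free locally convex space $L(X)$ is nuclear for $k$-spaces $X$, and when it is a Schwartz space for first-countable paracompact $X$. We settle both questions for all Tychonoff spaces and answer the seven problems posed in their paper. For pseudo-$\aleph_1$-compact $X$ we determine all classes of Banach spaces whose products contain $L(X)$. We show that $L(X)$ is nuclear for some space $X$ that is not a $P$-space if and only if a rapid $P$-filter exists. We also characterize all $X$ whose free abelian topological group is a Schwartz group or a nuclear group.

## 1. Introduction

Throughout, $X$ is a nonempty Tychonoff space, scalars are real, and $\mathbb N=\{1,2,\dots\}$. Every continuous map $f$ from $X$ to a locally convex space has a unique continuous linear extension $\hat f$ to $L(X)$. The free abelian topological group over $X$ is denoted by $A(X)$.

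For a class $\mathcal P$ of Banach spaces, a locally convex space is *multi-$\mathcal P$* if it embeds isomorphically in a product of members of $\mathcal P$. It is *Schwartz* (respectively *nuclear*) if every continuous linear map from it to a Banach space is compact (respectively nuclear). It is *strongly nuclear* if every continuous seminorm is dominated by $\sum_j\lambda_j|g_j(\cdot)|$, where the functionals $g_j$ are equicontinuous, $\lambda_j\ge0$, and $\sum_j j^m\lambda_j<\infty$ for all $m$.

### Previous results

Außenhofer, Chasco, Domínguez and Tarieladze [ACDT] proved that $L(X)$ and $A(X)$ are Schwartz when $X$ is a $k_\omega$-space. Außenhofer proved that, for compact $X$, the group $A(X)$ is nuclear only if $X$ is finite (see [LU, §2]). The strongest earlier results known to me are those of Leiderman and Uspenskij [LU]:

* If $X$ contains an infinite compact set, then $L(X)$ is not multi-Hilbert. For a $k$-space $X$, the space $L(X)$ is strongly nuclear, nuclear or multi-Hilbert exactly when $X$ is countable and discrete.
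* For first-countable paracompact $X$, the space $L(X)$ is Schwartz or multi-reflexive exactly when $X$ is locally compact and $\sigma$-compact. For the same $X$, the group $A(X)$ is Schwartz exactly when $X$ is locally compact and its set of non-isolated points is $\sigma$-compact.
* $L(X)$ is Schwartz if $X$ is a quotient of a countable sum of pseudocompact spaces.
* $L(X)$ is strongly nuclear if $X$ is a projectively countable $P$-space, that is, if all continuous metrizable images of $X$ are countable and all $G_\delta$-sets are open.

Their Problems 5.1–5.7 ask the following. For which $X$ is $L(X)$ nuclear or multi-Hilbert (5.1), and Schwartz or multi-reflexive (5.2)? Can the two properties in either pair differ (5.3, 5.4)? Is $L(\mathbb N\cup\{\mathcal U\})$ nuclear or multi-Hilbert for $\mathcal U\in\beta\mathbb N\setminus\mathbb N$ (5.5)? When does $L(X)$ embed in a power of $c_0$ (5.6), or of $\ell_r$ with $1\le r<\infty$ (5.7)?

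Komisarchik and Megrelishvili [KM] later asked whether $L(\mathbb N^{\mathbb N})$ is multi-Asplund, or at least embeds in a product of Banach spaces not containing $\ell_1$.

### New results

Let $d$ be a pseudometric. A set is *$\varepsilon$-separated* if its distinct points are at distance $>\varepsilon$. Let $N_d(V,\varepsilon)$ be the supremum of the sizes of the finite $\varepsilon$-separated subsets of $V$.

Call $V$ *$d$-thin* if it has upper box dimension zero, that is, $N_d(V,2^{-n})\le 2^{o(n)}$. Equivalently, $N_d(V,\varepsilon)=o(\varepsilon^{-s})$ as $\varepsilon\to0$, for every $s>0$. Consider three properties of $X$.

* **(D)** Every continuous pseudometric on $X$ is separable. This is the usual pseudo-$\aleph_1$-compactness.
* **(S)** For every continuous pseudometric $d$, the space $X$ is a countable union of $d$-totally bounded cozero sets.
* **(N)** For every continuous pseudometric $d$, the space $X$ is a countable union of $d$-thin cozero sets.

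Clearly (N) ⇒ (S) ⇒ (D). The lattice $C(X)$ has the *$\sigma$-property* (see [H]) if for every sequence $(f_n)$ in $C(X)$ there are $w\in C(X)$ and constants $C_n>0$ with $|f_n|\le C_nw$.

**Theorem 1.** *For every $X$ the following are equivalent.*

* *(a) $L(X)$ is Schwartz.*
* *(b) $L(X)$ is multi-reflexive.*
* *(c) $L(X)$ embeds in a power of $c_0$.*
* *(d) $L(X)$ embeds in a product of Banach spaces not containing $\ell_1$.*
* *(e) $X$ has (S).*
* *(f) $X$ has (D) and $C(X)$ has the $\sigma$-property.*

No nonempty open subset of $\mathbb N^{\mathbb N}$ is totally bounded in the usual metric. So both parts of the question from [KM] have a negative answer.

A Banach space has *nontrivial type* if there are $r>1$ and $C$ such that, for all finite families $(z_i)$, the average of $\|\sum\pm z_i\|$ over all signs is at most $C(\sum\|z_i\|^r)^{1/r}$. The spaces $\ell_r$ with $1<r<\infty$ and all Hilbert spaces are examples.

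**Theorem 2.** *For every $X$ the following are equivalent.*

* *(a) $L(X)$ is strongly nuclear.*
* *(b) $L(X)$ is nuclear.*
* *(c) $L(X)$ is multi-Hilbert.*
* *(d) $L(X)$ embeds in a power of $\ell_r$ for some (equivalently, every) $r\in(1,\infty)$.*
* *(e) $L(X)$ embeds in a product of Banach spaces of nontrivial type.*
* *(f) $X$ has (N).*

A Banach space $E$ *contains $\ell_1^n$ uniformly* if for each $n$ there is a linear map $J:\ell_1^n\to E$ with $\|z\|\le\|Jz\|\le2\|z\|$.

**Theorem 3.** *Let $X$ be infinite and let $\mathcal P$ be any class of Banach spaces.*

1. *If $X$ has (N), then $L(X)$ is multi-$\mathcal P$ iff some member of $\mathcal P$ is infinite-dimensional.*
2. *If $X$ has (S) but not (N), then $L(X)$ is multi-$\mathcal P$ iff some member of $\mathcal P$ contains $\ell_1^n$ uniformly.*
3. *If $X$ has (D) but not (S), then $L(X)$ is multi-$\mathcal P$ iff some member of $\mathcal P$ contains $\ell_1$.*
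4. *If $X$ fails (D) and $L(X)$ is multi-$\mathcal P$, then some member of $\mathcal P$ contains $\ell_1(\omega_1)$.*

*In particular, $L(X)$ embeds in a power of $\ell_1$ iff $X$ has (D).*

All filters on $\mathbb N$ are assumed proper and contain the cofinite sets. A filter $\mathcal F$ is a *$P$-filter* if for any $A_1,A_2,\ldots\in\mathcal F$ there is $A\in\mathcal F$ with every $A\setminus A_n$ finite. It is *rapid* if for any $m_1<m_2<\cdots$ there is $A\in\mathcal F$ with $|A\cap[1,m_n]|\le n$ for all $n$.

Let $\mathbb N_{\mathcal F}=\mathbb N\cup\{\infty\}$, where the points of $\mathbb N$ are isolated and the neighbourhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in\mathcal F$.

**Theorem 4.**

1. *$L(\mathbb N_{\mathcal F})$ is Schwartz iff $\mathcal F$ is a $P$-filter. It is nuclear iff $\mathcal F$ is a rapid $P$-filter.*
2. *There is a non-$P$-space $X$ with $L(X)$ nuclear iff there is a rapid $P$-filter. If there is no such filter, then $L(X)$ is nuclear exactly when $X$ is a projectively countable $P$-space.*

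Under CH there are selective ultrafilters, and these are rapid $P$-filters. In Laver's model there are no rapid ultrafilters [M], hence no rapid filters. It is therefore independent of ZFC whether the sufficient condition for nuclearity in [LU] is necessary. It is also independent whether some ultrafilter gives a positive answer to Problem 5.5.

Theorems 1–4 answer all seven problems. The last theorem treats free abelian groups; the definitions are recalled in Section 6.

**Theorem 5.** *$A(X)$ is a Schwartz group (respectively a nuclear group) iff for every continuous pseudometric $d$ there is a partition of $X$ into open sets $Y$ and $X_i$ $(i\in I)$ such that*

* *each $X_i$ has $d$-diameter zero, and*
* *$Y$ is a countable union of $d$-totally bounded (respectively $d$-thin) cozero sets.*

*Here $Y$ or $I$ may be empty.*

### Tools

Besides textbook facts, we use the following results.

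* **Uspenskij [U2].** $L(X)$ embeds in a product of spaces $\ell_1(\Gamma)$. Equivalently, every continuous seminorm on $L(X)$ is dominated by $\|\hat f(\cdot)\|$ for some continuous $f:X\to\ell_1(\Gamma)$.
* **Pisier [P].** A Banach space has nontrivial type iff it does not contain $\ell_1^n$ uniformly.
* **Saxon [Sa].** Every nuclear space embeds in a power of any infinite-dimensional Banach space.
* **Tkachenko and Uspenskij [T, U1].** $A(X)$ is a topological subgroup of $L(X)$.
* Every Schwartz space is multi-reflexive [LU, Theorem 3.3].

By the definition of the product topology, $L(X)$ is multi-$\mathcal P$ iff every continuous seminorm is dominated by $\|T(\cdot)\|$ for some continuous linear map $T$ into a finite product of members of $\mathcal P$.

Finite intersections and countable unions of cozero sets are cozero. So is every set that is open for a continuous pseudometric.

## 2. Necessary conditions

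In [LU], uncountable discrete spaces and the metric fan are excluded by mapping them into $\ell_1(\Gamma)$. Partitions of unity allow us to use this idea on any space and at all scales at once.

**Lemma 6.** *Let $d$ be a continuous pseudometric on $X$, and let $a_n>0$ with $a_n\to0$. There is a continuous seminorm $p$ on $L(X)$ such that for every $n$:*

1. *$p(\sum t_ix_i)\ge a_n\sum|t_i|$ whenever $d(x_i,x_j)>2^{-n}$ for $i\ne j$;*
2. *$p\big((x-y)-(x'-y')\big)\ge a_n$ whenever $x,y,x',y'\in X$, $d(x,y)>2^{-n}$ and $d(x,x')>2^{-n}$.*

*Proof.* The metric space associated with $d$ is paracompact. So $X$ has a locally finite continuous partition of unity $(\varphi_{n,\gamma})_{\gamma\in\Gamma_n}$ whose supports have $d$-diameter at most $2^{-n}$.

This defines a continuous map $\varphi_n:X\to\ell_1(\Gamma_n)$ whose values are nonnegative and have norm one. If $d(x,y)>2^{-n}$, then $\varphi_n(x)$ and $\varphi_n(y)$ have disjoint supports.

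The map $x\mapsto(a_n\varphi_n(x))_n$ into the $c_0$-sum of the spaces $\ell_1(\Gamma_n)$ is a uniform limit of continuous maps. Hence
$$p(v)=\sup_n a_n\|\hat\varphi_n(v)\|$$
is a continuous seminorm. Part 1 follows from disjointness of supports. For part 2, on the support of $\varphi_n(x)$ we have
$$\varphi_n(x)-\varphi_n(y)-\varphi_n(x')+\varphi_n(y')=\varphi_n(x)+\varphi_n(y')\ge\varphi_n(x).\qquad\square$$

The numbers $a_n$ may tend to zero arbitrarily slowly. This freedom is what produces thin sets.

**Proposition 7.** *Suppose that $L(X)$ is multi-$\mathcal P$.*

1. *If no member of $\mathcal P$ contains $\ell_1(\omega_1)$, then $X$ has (D).*
2. *If no member of $\mathcal P$ contains $\ell_1$, then $X$ has (S).*
3. *If every member of $\mathcal P$ has nontrivial type, then $X$ has (N).*

*Proof.* Each hypothesis passes to finite products. For type, take the smallest exponent. For the other two we recall the standard argument.

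Let $\kappa\in\{\omega,\omega_1\}$. Suppose that bounded operators $T_i:\ell_1(\kappa)\to E_i$ satisfy $\|T_1z\|+\|T_2z\|\ge\|z\|$, and that $E_1$ does not contain $\ell_1(\kappa)$. Then $T_1$ is not bounded below on $\ell_1(\kappa\setminus A)$ whenever $|A|<\kappa$. We can therefore recursively choose unit vectors $z_\alpha$ $(\alpha<\kappa)$ with disjoint finite supports and $\|T_1z_\alpha\|\le\frac12$. Their closed span is isometric to $\ell_1(\kappa)$. On it $T_1$ has norm at most $\frac12$, so $T_2$ is bounded below. Thus $E_2$ contains $\ell_1(\kappa)$.

Now fix a continuous pseudometric $d$, and take $p$ from Lemma 6 with $a_n=1/n$. Choose a finite product $E$ of members of $\mathcal P$ and a continuous linear $T:L(X)\to E$ with $p\le\|T(\cdot)\|$. The cozero sets $V_k=\{x\in X:\|Tx\|<k\}$ cover $X$.

If $A\subset V_k$ is $2^{-n}$-separated, then for all finitely supported $(t_x)$,
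$$\frac1n\sum_{x\in A}|t_x|\le\Big\|\sum_{x\in A}t_xTx\Big\|\le k\sum_{x\in A}|t_x|.\tag{1}$$
So $E$ contains $\ell_1(A)$.

In case 1, every such $A$ is countable, so $d$ is separable. In case 2, every such $A$ is finite, so each $V_k$ is totally bounded.

In case 3, averaging (1) over signs gives $|A|/n\le Ck|A|^{1/r}$ for finite $A$, where $C$ and $r>1$ depend only on $E$. Hence
$$N_d(V_k,2^{-n})\le(Ckn)^{r/(r-1)},$$
and $V_k$ is thin. $\square$

## 3. Sufficient conditions

**Lemma 8.** *Let $(V_k)$ be a countable cozero cover of $X$, and let $c_k>0$. There is a continuous $w:X\to[1,\infty)$ such that every $x$ lies in some $V_k$ with $c_k\le w(x)$.*

*Proof.* We may enlarge $c_k$ so that $c_k\ge k$. Write $V_k=\{h_k>0\}$ with $h_k:X\to[0,1]$ continuous. The function $u=\sup_kh_k/c_k$ is continuous and satisfies $0<u\le1$, and the supremum is attained at each point. Put $w=1/u$. If $k$ attains the supremum at $x$, then $x\in V_k$ and $w(x)\ge c_k$. $\square$

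The next lemma passes from covering numbers to nuclear expansions, in the spirit of Mityagin's classical entropy criterion for nuclearity.

**Lemma 9.** *Let $f:X\to B$ be a continuous map into a Banach space, and put $d(x,y)=\|f(x)-f(y)\|$. Suppose that $X$ is covered by $d$-totally bounded cozero sets $V_1,V_2,\dots$. Then there are finite-dimensional subspaces $F_n\subset B$, linear maps $U_n:L(X)\to F_n$ and a continuous seminorm $q$ on $L(X)$ such that*
$$\hat f(v)=\sum_{n\ge1}U_nv,\qquad \|U_nv\|\le2^{-n/2}q(v).\tag{2}$$
*In particular, $\hat f(\{q<1\})$ is totally bounded.*

*If all the $V_k$ are $d$-thin, we can also arrange that*
$$\hat f(v)=\sum_j\lambda_jg_j(v)y_j,\tag{3}$$
*where the $g_j$ are linear, $|g_j|\le q$, $\|y_j\|\le1$, $\lambda_j\ge0$, and $\sum_jj^m\lambda_j<\infty$ for all $m$.*

*Proof.* **Step 1: approximating subspaces.** Let $\Lambda_{k,n}$ be a maximal $2^{-n}$-separated subset of $V_k$. It is finite. Choose integers $n_k\ge k$. In the thin case, choose them so large that $|\Lambda_{k,n}|\le2^{n/k}$ for all $n\ge n_k$.

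For $n\ge0$, let $B_n$ be the span of the sets $f(\Lambda_{k,n})$ over those $k$ with $n_k\le n$. Then $B_n$ is finite-dimensional and $B_0=\{0\}$. In the thin case, for each fixed $K$,
$$\dim B_n\le\sum_{k\le K}N_d(V_k,2^{-n})+n2^{n/K}.$$
Since $K$ is arbitrary, $\dim B_n\le2^{o(n)}$.

Apply Lemma 8 with $c_k=2^{n_k}(1+\sup_{V_k}\|f\|)$, where $\sup\emptyset=0$. The resulting $w$ satisfies
$$\operatorname{dist}(f(x),B_n)<2^{-n}w(x)\qquad(x\in X,\ n\ge0).\tag{4}$$
To see this, choose $k$ with $x\in V_k$ and $c_k\le w(x)$. If $n\ge n_k$, the distance is at most $2^{-n}$, while $w(x)\ge2$. If $n<n_k$, it is at most $\|f(x)\|<2^{-n_k}c_k\le2^{-n}w(x)$.

**Step 2: continuous approximation.** The set $O_n=\{y\in B:\operatorname{dist}(y,B_n)<2^{-n}\}$ is covered by open balls of radius $2^{-n}$ with centres in $B_n$. Average the centres using a subordinate locally finite partition of unity. This gives a continuous $\pi_n:O_n\to B_n$ with $\|y-\pi_n(y)\|<2^{-n}$.

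By (4), the map $f_n(x)=w(x)\pi_n(f(x)/w(x))$ is well defined and continuous. We have $f_0=0$ and $\|f-f_n\|<2^{-n}w$. Put $u_n=f_n-f_{n-1}$ and $F_n=B_n+B_{n-1}$. Then $f=\sum_{n\ge1}u_n$ pointwise, and $\|u_n\|\le3\cdot2^{-n}w$.

Since $w$ is locally bounded, the map $x\mapsto(2^{n/2}u_n(x))_n$ into $c_0(B)$ is a locally uniform limit of continuous maps. So $q(v)=\sup_n2^{n/2}\|\hat u_n(v)\|$ is a continuous seminorm, and (2) holds with $U_n=\hat u_n$.

On $\{q<1\}$ the series in (2) converges uniformly, and its partial sums have bounded finite-dimensional ranges. Hence $\hat f(\{q<1\})$ is totally bounded.

**Step 3: the thin case.** Choose an Auerbach basis $(y_{n,i})_i$ of $F_n$, so that these vectors and their coordinate functionals $y^*_{n,i}$ all have norm one. Put $\lambda_{n,i}=2^{-n/2}$ and $g_{n,i}=2^{n/2}y_{n,i}^*\circ U_n$.

Enumerate the pairs $(n,i)$ lexicographically, adding zero terms if there are only finitely many. Since $s_n=\sum_{l\le n}\dim F_l\le2^{o(n)}$, we have
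$$\sum_jj^m\lambda_j\le\sum_ns_n^{m+1}2^{-n/2}<\infty.$$
This proves (3). $\square$

**Lemma 10.** *If $X$ has (S) and $E$ contains $\ell_1^n$ uniformly, then $L(X)$ embeds in a power of $E$.*

*Proof.* By Uspenskij's theorem it suffices to dominate $\|\hat f(\cdot)\|$ for continuous $f:X\to\ell_1(\Gamma)$. Take $F_n$, $U_n$ and $q$ from Lemma 9.

Every closed subspace $G\subset E$ of finite codimension $s$ contains $\ell_1^n$ uniformly. Indeed, take $J:\ell_1^{n(s+1)}\to E$ as in the definition and split the coordinates into $n$ blocks of size $s+1$. Each block supports a unit vector mapped into $G$, and these vectors span an isometric copy of $\ell_1^n$.

Restriction to a suitable finite subset of $\Gamma$ loses at most half the norm of each vector of $F_n$. So for every such $G$ there is a linear $J_n:F_n\to G$ with $\|z\|\le\|J_nz\|\le4\|z\|$.

We choose the maps $J_n$ by Mazur's method. Fix $\varepsilon_n>0$ with $\prod(1+\varepsilon_n)\le2$. Given $J_1,\dots,J_n$, take finitely many norm-one functionals on $E$ that norm $\sum_{i\le n}J_iF_i$ up to the factor $1+\varepsilon_n$. Let $J_{n+1}$ take values in the intersection of their kernels. Then, for $z_i\in F_i$,
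$$\Big\|\sum_{i\le n}J_iz_i\Big\|\le(1+\varepsilon_n)\Big\|\sum_{i\le n+1}J_iz_i\Big\|.$$
Consequently $\|z_n\|\le4\|\sum_iJ_iz_i\|$ whenever the series converges.

Put $Tv=\sum_n2^{n/4}J_nU_nv$ and $C=4\sum_n2^{-n/4}$. By (2), $\|Tv\|\le Cq(v)$, so $T:L(X)\to E$ is continuous. Finally,
$$\|\hat f(v)\|\le\sum_n\|U_nv\|\le C\|Tv\|.\qquad\square$$

## 4. Proofs of Theorems 1–3

**Proof of Theorem 1.** Lemma 9 gives (e) ⇒ (a), and (a) ⇒ (b) holds for all locally convex spaces. Since $c_0$ contains $\ell_1^n$ uniformly, Lemma 10 gives (e) ⇒ (c). Each of (b) and (c) implies (d), and (d) ⇒ (e) is Proposition 7(2).

(e) ⇒ (f). Property (D) is clear. Given $f_n\in C(X)$, apply (S) to
$$d(x,y)=\sum_n2^{-n}\min\{1,|f_n(x)-f_n(y)|\}.$$
We obtain a cozero cover $(V_k)$ with $M_{n,k}=\sup_{V_k}|f_n|<\infty$ for all $n,k$. Take $w$ from Lemma 8 with $c_k=1+\max_{n\le k}M_{n,k}$.

Let $x\in V_k$ with $c_k\le w(x)$. If $k\ge n$, then $|f_n(x)|\le w(x)$. If $k<n$, then $|f_n(x)|\le M_{n,k}w(x)$. Hence $|f_n|\le(1+\sum_{k<n}M_{n,k})\,w$.

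(f) ⇒ (e). Let $d$ be a continuous pseudometric. By (D), for each $n$ there is a cover $(O_{n,j})_{j\in\mathbb N}$ of $X$ by open $d$-balls of radius $2^{-n}$. Apply Lemma 8 to this cover with $c_j=j$, obtaining $w_n$. Choose $w\in C(X)$ and $C_n$ with $w_n\le C_nw$.

For every $n$, the cozero set $\{w<k\}$ is covered by the balls $O_{n,j}$ with $j\le C_nk$. So these sets are totally bounded, and they cover $X$. $\square$

**Proof of Theorem 2.** Every continuous seminorm on $L(X)$ equals $\|\hat f(\cdot)\|$ for some continuous map $f$ into a Banach space. So (3) gives (f) ⇒ (a). The implications (a) ⇒ (b) ⇒ (c) are standard. By Saxon's theorem, (b) implies (d) for every $r$. Condition (c) implies (e), and so does (d) for any one $r$. Finally, (e) ⇒ (f) is Proposition 7(3). $\square$

**Proof of Theorem 3.** Part 4 and the "only if" statements in parts 2 and 3 follow from Proposition 7 and Pisier's theorem.

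For "only if" in part 1, choose a continuous pseudometric that is a metric on some countably infinite set $A\subset X$. The seminorm of Lemma 6 is a norm on the span of $A$. It therefore cannot be dominated by $\|T(\cdot)\|$ with $T$ of finite rank.

The "if" statement in part 1 follows from Theorem 2 and Saxon's theorem. In part 2 it is Lemma 10.

Finally, if $X$ has (D), every continuous $f:X\to\ell_1(\Gamma)$ has separable range, so it uses only countably many coordinates. By Uspenskij's theorem, $L(X)$ embeds in a power of $\ell_1$. This gives "if" in part 3 and, with part 4, the last assertion. $\square$

**Remark.** The two main characterizations of [LU] follow quickly.

Let $X$ be first-countable and paracompact with (S). By (D) it is Lindelöf. Suppose that a point with neighbourhood base $(O_n)$ has no compact neighbourhood. Each $\overline{O_n}$ is then Lindelöf and noncompact, so by Tietze's theorem some $f_n\in C(X)$ is unbounded on $O_n$. This contradicts the $\sigma$-property, because every $w\in C(X)$ is bounded on some $O_n$ (compare [H]). So $X$ is locally compact and $\sigma$-compact. Conversely, such spaces plainly have (S).

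Next let $K\subset X$ be infinite and compact. Choose $x_j\in K$ and continuous $h_j:X\to[0,1]$ with disjoint cozero sets and $h_j(x_j)=1$. For $d(x,y)=\sup_j|h_j(x)-h_j(y)|/j$ we have $N_d(K,1/(n+1))\ge n$. So $K$ cannot be covered by finitely many thin sets, and (N) fails. A $k$-space with (N) is therefore discrete, and it is countable by (D).

## 5. Filters

**Lemma 11.** *Let $f:X\to[0,1]$ be continuous, and suppose that $Z=f^{-1}(0)$ is not open. For $i\in\mathbb N$ and $U\subset X$ put*
$$Y_i=\{2^{-i}<f\le2^{-i+1}\},\qquad I(U)=\{i:U\cap Y_i\neq\emptyset\}.$$
*The sets $I(U)$, with $U$ a cozero set containing $Z$, form a base of a filter $\mathcal F_f$. If $X$ has (S), this is a $P$-filter. If $X$ has (N), it is also rapid.*

*Proof.* These sets $I(U)$ are nonempty because $Z$ is not open. Also $I(U\cap U')\subset I(U)\cap I(U')$, and $I(\{f<2^{-m}\})$ misses $[1,m]$. So they form a base of a proper filter containing the cofinite sets.

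Assume (S). Let $U_j=\{h_j>0\}\supset Z$, with $h_j\ge0$ continuous. The functions $1/(f+h_j)$ are continuous on $X$. By Theorem 1(f), there are $w\in C(X)$ and $C_j>0$ with $1/(f+h_j)\le C_jw$.

The cozero set $U=\{fw^2<1\}$ contains $Z$. For $x\in U\setminus U_j$ we have
$$1/f(x)\le C_jw(x)<C_jf(x)^{-1/2},$$
so $f(x)>C_j^{-2}$. Hence $I(U)\setminus I(U_j)$ is finite for every $j$, and $\mathcal F_f$ is a $P$-filter.

Assume (N), and let $m_1<m_2<\cdots$. Put $t_n=-\log_2\max\{f,2^{-m_n}\}$ and define the continuous pseudometric
$$d(x,y)=\sup_n\frac1n\min\{1,|t_n(x)-t_n(y)|\}.$$
For $i\le m_n$, the function $t_n$ maps $Y_i$ into $[i-1,i)$. So if $i,i'\le m_n$ are distinct and have the same parity, points of $Y_i$ and $Y_{i'}$ are at distance at least $1/n$. Thus, for every $V\subset X$,
$$|I(V)\cap[1,m_n]|\le2N_d\big(V,\tfrac1{2n}\big).$$

Let $(V_k)$ be a cover by $d$-thin cozero sets. For $V=V_k$ the right side is $o(n)$, so it is at most $2^{-k}n$ for all $n\ge n_k$, with a suitable $n_k$. Put
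$$W_k=V_k\cap\{f<2^{-m_{n_k}}\}.$$
Since $I(W_k)$ misses $[1,m_{n_k}]$, we have $|I(W_k)\cap[1,m_n]|\le2^{-k}n$ for every $n$.

The cozero set $W=\bigcup_kW_k$ contains $Z$ and satisfies $|I(W)\cap[1,m_n]|\le n$ for every $n$. So $\mathcal F_f$ is rapid. $\square$

**Proof of Theorem 4.** By Theorems 1 and 2 we may work with (S) and (N).

(1) On $\mathbb N_{\mathcal F}$ put $f(i)=2^{-i+1}$ and $f(\infty)=0$. Then $\mathcal F_f=\mathcal F$, so Lemma 11 gives both necessity statements.

Conversely, let $\mathcal F$ be a $P$-filter and $d$ a continuous pseudometric. The sets $A_n=\{i:d(i,\infty)<2^{-n-1}\}$ belong to $\mathcal F$. Choose $A\in\mathcal F$ and $m_1<m_2<\cdots$ with $A\setminus A_n\subset[1,m_n]$. Then
$$N_d(A\cup\{\infty\},2^{-n})\le1+|A\cap[1,m_n]|.$$
So the clopen set $A\cup\{\infty\}$ is totally bounded. If $\mathcal F$ is rapid, we can shrink $A$ within $\mathcal F$ so that the right side is at most $n+1$, and then this set is thin. Together with the isolated singletons, it gives the required cover.

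(2) If $\mathcal F$ is a rapid $P$-filter, then $\mathbb N_{\mathcal F}$ has (N) and is not a $P$-space. Conversely, a Tychonoff space that is not a $P$-space has a zero set that is not open. If the space has (N), Lemma 11 produces a rapid $P$-filter.

It remains to consider a $P$-space $X$. The fibres of any continuous map from $X$ to a metric space are open. The pseudometric equal to $0$ within fibres and $1$ between fibres is therefore continuous. So (D), and hence (N), implies that $X$ is projectively countable. Conversely, if $X$ is projectively countable, the classes $\{y:d(x,y)=0\}$ form a countable clopen cover for each continuous pseudometric $d$. This gives (N). $\square$

**Example.** The sets of asymptotic density one form a $P$-filter $\mathcal F$. It is not rapid, as $m_n=2^n$ shows. So, in ZFC, $L(\mathbb N_{\mathcal F})$ is Schwartz and not nuclear.

Every infinite subset of $\mathbb N$ contains an infinite set of density zero, so all compact subsets of $\mathbb N_{\mathcal F}$ are finite. Countable pseudocompact spaces are compact. Thus, if $\mathbb N_{\mathcal F}$ were a quotient of a sum of pseudocompact spaces, it would be discrete. This example is therefore covered neither by the sufficient condition for the Schwartz property in [LU] nor by the obstructions to nuclearity given there.

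## 6. Free abelian groups

An abelian topological group is *Schwartz* [ACDT] if for every neighbourhood $U$ of zero there is a neighbourhood $W$ of zero that, for every $n$, is covered by finitely many translates of
$$U_{(n)}=\{v:v,2v,\dots,nv\in U\}.$$
The sets $U=\{v\in A(X):p(v)<1\}$, with $p$ a continuous seminorm on $L(X)$, form a base at zero in $A(X)$. For these sets, $U_{(n)}=\{v\in A(X):p(v)<1/n\}$. Hence *$A(X)$ is Schwartz iff, for every such $p$, some neighbourhood of zero in $A(X)$ is $p$-totally bounded.*

For symmetric convex subsets $Q,R$ of a vector space, let $\delta_k(Q,R)$ be the infimum of all $t>0$ such that $Q\subset tR+M$ for some subspace $M$ with $\dim M<k$.

A Hausdorff abelian group $G$ is *nuclear* [B, Definition 7.1] if for every neighbourhood $U$ of zero, every $c>0$ and every $m\in\mathbb N$, there are

* a vector space containing symmetric convex sets $Q,R$ with $\delta_k(Q,R)\le ck^{-m}$ for all $k$, and
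* a subgroup $K$ of this vector space and a homomorphism $\psi:K\to G$,

such that $\psi(K\cap Q)$ is a neighbourhood of zero and $\psi(K\cap R)\subset U$.

**Lemma 12.** *Put $\Phi(j)=(20j+1)^{5j}$. If $A(X)$ is nuclear and $p$ is a continuous seminorm on $L(X)$, then some neighbourhood $W$ of zero in $A(X)$ satisfies $N_p(W,1/j)\le\Phi(j)$ for all $j$.*

*Proof.* Apply the definition with $U=A(X)\cap\{p<1\}$, $c=\frac12$ and $m=1$. Put $W=\psi(K\cap Q)$. For every $k$ we have $Q\subset\frac1kR+M_k$ with $\dim M_k<k$. In particular $Q\subset R$, so we may assume $M_k\subset\operatorname{span}R$.

Equip $\operatorname{span}R$ with the gauge seminorm of $R$. Every point of $Q$ is within $1/k$ of the closed ball of radius $2$ in $M_k$. By the usual volume estimate, that ball has a $1/k$-net with at most $(4k+1)^k$ points. So $Q$ is covered by that many sets of diameter at most $4/k$.

Take $k=5j$. If $z,z'\in K\cap Q$ lie in the same one of these sets, then $j(z-z')\in K\cap R$. Hence $p(\psi z-\psi z')<1/j$. $\square$

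**Proof of Theorem 5.** *Necessity.* Fix $d$. Choose positive integers $j_n\to\infty$ so slowly that $\Phi(j_n)\le n$ for all large $n$. Take $p$ from Lemma 6 with $a_n=2/j_n$.

In the Schwartz case, let $W$ be a $p$-totally bounded neighbourhood of zero in $A(X)$. In the nuclear case, take $W$ from Lemma 12. Choose a continuous seminorm $q$ with $A(X)\cap\{q<1\}\subset W$, and put
$$\rho(x,y)=q(x-y)+d(x,y),$$
$$G_k=\{x\in X:\rho(x,y)<1\text{ and }d(x,y)>2^{-k}\text{ for some }y\in X\}.$$
The pseudometric $\rho$ is continuous, and each $G_k$ is $\rho$-open.

Let $n\ge k$, and let $x_1,\dots,x_s\in G_k$ be $2^{-n}$-separated for $d$. Choose corresponding points $y_1,\dots,y_s$ as in the definition of $G_k$. The elements $x_i-y_i$ lie in $W$. By Lemma 6(2), their mutual $p$-distances are at least $2/j_n$. Therefore
$$N_d(G_k,2^{-n})\le N_p(W,1/j_n).$$
So $G_k$ is $d$-totally bounded. In the nuclear case the right side is at most $n$ for large $n$, so $G_k$ is $d$-thin.

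Write $[x]=\{y:d(x,y)=0\}$ and $G=\bigcup_kG_k$. If $x\notin G$, then $[x]$ contains the open $\rho$-ball of radius $1$ about $x$. Put
$$V_k=G_k\cup\bigcup_{x\in G_k}\operatorname{int}_\rho[x],\qquad Y=\bigcup_kV_k.$$
Each $V_k$ is $\rho$-open, hence cozero, and $N_d(V_k,\cdot)=N_d(G_k,\cdot)$.

Every point $y$ belongs either to $G$ or to $\operatorname{int}_\rho[y]$. It follows that $Y$ is exactly the union of the classes that meet $G$, and that all the other classes are open. Take these other classes as the sets $X_i$.

*Sufficiency.* Let $p=\|\hat f(\cdot)\|$ be a continuous seminorm, where $f:X\to B$ is continuous and $B$ is a Banach space. Take the partition corresponding to $d(x,y)=\|f(x)-f(y)\|$. All its members are clopen.

Let $H$ consist of the elements of $A(X)$ whose coefficients sum to zero over each $X_i$. This is the kernel of a continuous homomorphism into the discrete group $\bigoplus_I\mathbb Z$, so it is an open subgroup.

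Let $f_0$ equal $f$ on $Y$ and $0$ elsewhere. It is continuous. Since $f$ is constant on each $X_i$, we have $\hat f=\hat f_0$ on $H$. Lemma 9 applies to $f_0$, using the given cover of $Y$ together with $X\setminus Y$. Let $q$ be the resulting seminorm. Then $H\cap\{q<1\}$ is a $p$-totally bounded neighbourhood of zero. This proves the Schwartz case.

In the thin case, $\hat f_0$ has an expansion (3). Fix $c$ and $m$. For $\eta>0$, define the following subsets of the vector space $L(X)\times B$:
$$K=\{(v,\hat f(v)):v\in H\},\qquad Q=L(X)\times\hat f_0(\{q<\eta\}),\qquad R=L(X)\times\{y:\|y\|<1\}.$$
Let $\psi:K\to A(X)$ be the first projection. Then $\psi(K\cap Q)\supset H\cap\{q<\eta\}$ and $\psi(K\cap R)\subset\{p<1\}$.

Using the subspace $\{0\}\times\operatorname{span}\{y_1,\dots,y_{k-1}\}$, we obtain
$$\delta_k(Q,R)\le\eta\sum_{j\ge k}\lambda_j\le\eta\,k^{-m}\sum_jj^m\lambda_j.$$
For small $\eta$ this is at most $ck^{-m}$ for all $k$. Hence $A(X)$ is nuclear. $\square$

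Under (D), every partition of $X$ into nonempty open sets is countable. Theorems 1, 2 and 5 therefore give the following.

**Corollary 13.** *$L(X)$ is a Schwartz (respectively nuclear) space iff $A(X)$ is a Schwartz (respectively nuclear) group and $X$ is pseudo-$\aleph_1$-compact.*

## References

[ACDT] L. Außenhofer, M. J. Chasco, X. Domínguez, V. Tarieladze, *On Schwartz groups*, Studia Math. 181 (2007), 199–210.

[B] W. Banaszczyk, *Additive Subgroups of Topological Vector Spaces*, Lecture Notes in Math. 1466, Springer, 1991.

[H] A. W. Hager, *The σ-property in C(X)*, Comment. Math. Univ. Carolin. 57 (2016), 231–239.

[KM] M. Komisarchik, M. Megrelishvili, *Tameness and Rosenthal type locally convex spaces*, arXiv:2203.02368.

[LU] A. Leiderman, V. Uspenskij, *Is the free locally convex space L(X) nuclear?*, arXiv:2106.13413.

[M] A. W. Miller, *There are no Q-points in Laver's model for the Borel conjecture*, Proc. Amer. Math. Soc. 78 (1980), 103–106.

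[P] G. Pisier, *Sur les espaces de Banach qui ne contiennent pas uniformément de $\ell^1_n$*, C. R. Acad. Sci. Paris Sér. A 277 (1973), 991–994.

[Sa] S. A. Saxon, *Embedding nuclear spaces in products of an arbitrary Banach space*, Proc. Amer. Math. Soc. 34 (1972), 138–140.

[T] M. G. Tkachenko, *On completeness of free abelian topological groups*, Soviet Math. Dokl. 27 (1983), 341–345.

[U1] V. V. Uspenskij, *Free topological groups of metrizable spaces*, Math. USSR-Izv. 37 (1991), 657–680.

[U2] V. V. Uspenskij, *Unitary representability of free abelian topological groups*, Appl. Gen. Topol. 9 (2008), 197–204.
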